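# Exact bounds on pairing and superfluidity in the imbalanced Fermi gas in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pseudogap and superfluid regions of the imbalanced two-dimensional Fermi gas have been mapped by expanding about a saddle point. Here we treat the full contact Hamiltonian by inequalities. The pressure and density are shown to be finite at all temperatures. For strong binding we prove that pairs break at $T_p\simeq(E_b-2\zeta)/\ln(E_b/E_F)$, where $E_b$ is the binding energy and $\zeta<0.27E_b$ is the chemical potential imbalance. This is twice the mean-field pair formation temperature, whereas Gaussian fluctuation theory placed the pseudogap far below that temperature. Two further results hold at every coupling. The spin susceptibility is bounded by the compressibility and the derivatives of the contact. The Berezinskii-Kosterlitz-Thouless (BKT) temperature at polarization $P$ is at most $(1-P^2)T_F/8$, and spin drag lowers this bound further.

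## I. Introduction

In a two-dimensional (2D) Fermi gas, pairs can form without becoming superfluid. Two temperatures therefore organize the phase diagram. Below the pairing temperature $T_p$, an unpaired atom costs free energy and the spin response is suppressed. Below $T_{BKT}$, the pairs acquire a phase stiffness. Both temperatures depend on the binding energy $E_b$ and on the imbalance, measured by $\zeta=(\mu_\uparrow-\mu_\downarrow)/2$ or by $P=(n_\uparrow-n_\downarrow)/n$.

Klimin, Tempere and Devreese [1] calculated this phase diagram in the Gaussian pair fluctuation (GPF) approximation. They showed that its number equations converge when the saddle-point gap is nonzero. They identified the pseudogap temperature with a sign change of the pair fluctuation distribution. At strong binding, this temperature saturates far below the mean-field pair formation temperature $T_c^*$. The Gaussian theory has since been developed further [2,3], and the balanced gas has been studied by Luttinger-Ward [4] and quantum Monte Carlo methods [5,6].

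Few exact results are available. Hazra, Verma and Randeria [7] obtained $T_{BKT}\le T_F/8$, a bound that does not involve the polarization. Tighter estimates [8] rely on a phase-fluctuation action. Kubo and Kishi [9] bounded the spin susceptibility by the inverse bare coupling, but that bound diverges for a contact interaction. Recently, Goto [10] proved that the ground-state energy is at least $-E_b\sqrt{N_\uparrow N_\downarrow}$.

In the present work, the number equations are shown to be finite without any expansion, and three results on the phase diagram follow. First, for $E_b/E_F\to\infty$ at fixed $0<\zeta/E_b<(\sqrt7-1)/6$, the polarization changes from 0 to 1 at

$$T_p=\frac{E_b-2\zeta}{\ln(E_b/E_F)}\,[1+o(1)].\tag{1}$$

Second, at every coupling and temperature, the spin susceptibility of the balanced gas obeys

$$\chi\le\kappa-\frac{(\partial\mathcal C/\partial\mu)^2}{\partial\mathcal C/\partial\ln E_b}.\tag{2}$$

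Here $\kappa=\partial n/\partial\mu$, and $\mathcal C=\partial p/\partial\ln E_b$ is proportional to Tan's contact, with $p$ the pressure. Third, at every coupling,

$$T_{BKT}\le\frac{T_F}{8}\,\frac{(1-P^2)(1-R)}{1-R+RP^2}\le\frac{T_F}{8}(1-P^2),\tag{3}$$

where $R\in[0,1]$ is the fraction of the spin-drag sum rule found at nonzero frequency.

Section II treats the thermodynamic functions, and Sec. III the long-wavelength response. In Sec. IV we derive the pairing temperature and assemble the phase diagram. Experiments are discussed in Sec. V, and Sec. VI concludes.

Several ideas used below come from earlier work. Equation (1) is the value expected from the Saha law of mass action [11]. What is new is its proof for the many-body contact Hamiltonian. The control of large clusters by a stability constant goes back to work on Coulomb gases [12]. Section II B extends Goto's lattice estimate so that it also controls the entropy. Section II D uses Lieb's spin reflection positivity [13] with unequal couplings, a device that Goto applied to energies. Section III builds on the variational stiffness bounds of Ref. [14] and the complex rotations of Ref. [15].

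## II. Thermodynamic functions beyond the Gaussian approximation

### A. Model

We set $\hbar=k_B=2m=1$ and $\beta=1/T$, so that $E_F=T_F=2\pi n$. We take $\zeta\ge0$ and write $\mu=(\mu_\uparrow+\mu_\downarrow)/2$. The contact interaction is defined on a periodic square lattice of spacing $b$ [16]:

$$H=\sum_{\mathbf k\sigma}\varepsilon_{\mathbf k}n_{\mathbf k\sigma}-\frac g{b^2}\sum_xB_x^\dagger B_x,\qquad B_x=c_{x\downarrow}c_{x\uparrow},\tag{4}$$

$$\varepsilon_{\mathbf k}=\frac2{b^2}(2-\cos k_1b-\cos k_2b),\qquad\frac1g=\int_{\mathbf k}\frac1{2\varepsilon_{\mathbf k}+E_b}.\tag{5}$$

Here $\int_{\mathbf k}$ means $\int d^2k/(2\pi)^2$ over the Brillouin zone, or the corresponding sum in finite volume. The thermodynamic limit is taken first and $b\to0$ afterwards. The thermodynamic bounds hold at every limit point. The letter $C$ denotes constants that may change from line to line.

Let $F(P)$ be the free energy per particle at density $n$. It is convex and even, and the equilibrium polarization minimizes $F(P)-\zeta P$. Keeping one term of the grand-canonical sum gives, for any $\mu'$ and $\zeta'$,

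$$F(P)\ge\mu'+\zeta'P-p(\mu',\zeta')/n.\tag{6}$$

### B. Bound on the pairing energy

Let $D_\sigma(\mathbf k)$ be positive even functions, and put $I_\sigma=\int_{\mathbf k}1/D_\sigma$. We first show that

$$\frac1{b^2}\sum_xB_x^\dagger B_x\le\frac{I_\uparrow+I_\downarrow}4\sum_{\mathbf k\sigma}D_\sigma(\mathbf k)\,n_{\mathbf k\sigma}.\tag{7}$$

Define $f^\sigma=e^{-\tau D_\sigma}\delta_x$ and $c_\sigma(f)=\sum_yf(y)c_{y\sigma}$. The product $c_\downarrow(f^\downarrow)c_\uparrow(f^\uparrow)$ equals $B_x$ at $\tau=0$ and vanishes as $\tau\to\infty$. Integrating its derivative gives

$$B_x=\int_0^\infty d\tau\,\big[c_\downarrow(f^\downarrow)\,c_\uparrow(D_\uparrow f^\uparrow)-c_\uparrow(f^\uparrow)\,c_\downarrow(D_\downarrow f^\downarrow)\big].\tag{8}$$

We apply (8) to a state $\psi$ and bound the left factor of each term by the Pauli principle, $\|c_\sigma(f)\|=\|f\|$. With $K_\sigma=\sum_{\mathbf k}D_\sigma\langle n_{\mathbf k\sigma}\rangle_\psi$, one has

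$$\int_0^\infty d\tau\,\|f^\sigma\|^2=\frac{b^2I_\sigma}2,\qquad\sum_x\int_0^\infty d\tau\,\|c_\sigma(D_\sigma f^\sigma)\psi\|^2=\frac{K_\sigma}2 .$$

The Cauchy-Schwarz inequality in $\tau$ then yields

$$\Big(\sum_x\|B_x\psi\|^2\Big)^{1/2}\le\frac b2\Big(\sqrt{I_\downarrow K_\uparrow}+\sqrt{I_\uparrow K_\downarrow}\Big)\le\frac b2\sqrt{(I_\uparrow+I_\downarrow)(K_\uparrow+K_\downarrow)},$$

which is (7).

At nonzero temperature, some kinetic energy must be kept to control the entropy. For real $s$, define

$$a_\uparrow=\tfrac12E_be^{-s}+2T,\qquad a_\downarrow=\tfrac12E_be^{s}+2T,\qquad\tilde\varepsilon_\sigma=-a_\sigma+2T\ln(1+\varepsilon_{\mathbf k}/a_\sigma).$$

We choose $D_\sigma=\varepsilon_{\mathbf k}-\tilde\varepsilon_\sigma=a_\sigma(y-u\ln y)>0$, where $y=1+\varepsilon_{\mathbf k}/a_\sigma$ and $u=2T/a_\sigma<1$. Since $4k^2/\pi^2\le\varepsilon_{\mathbf k}\le k^2$, dominated convergence gives, as $b\to0$,

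$$4\pi\int_{\mathbf k}\Big[\frac1{D_\sigma}-\frac1{\varepsilon_{\mathbf k}+E_b/2}\Big]\to\ln\frac{E_b}{2a_\sigma}+\int_1^\infty\frac{u\ln y\,dy}{y(y-u\ln y)}.$$

Because $\ln y\le y/e$, the last integral is at most $u/(1-u/e)$. A comparison of power series shows that this is strictly less than $-\ln(1-u)$. The right side is therefore less than $\ln[E_b/2(a_\sigma-2T)]=\pm s$, and its sum over spins is negative.

Hence $g(I_\uparrow+I_\downarrow)/4<1$ for small $b$ and large volume, and (7) implies

$$H\ge\sum_{\mathbf k\sigma}\tilde\varepsilon_\sigma(\mathbf k)\,n_{\mathbf k\sigma}.\tag{9}$$

### C. Number equations

Choose $\sinh s=2\zeta/E_b$, and let $W=\sqrt{E_b^2+4\zeta^2}$. Then $\mu_\sigma+a_\sigma=\mu+W/2+2T$ for both spins. Also $\int_{\mathbf k}e^{-\beta\tilde\varepsilon_\sigma}\to a_\sigma e^{\beta a_\sigma}/4\pi$. Bounding the free-fermion pressure of (9) by its Boltzmann value, we obtain

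$$p(\mu,\zeta)\le\frac T{4\pi}(W+4T)\,e^{2+\beta(\mu+W/2)}.\tag{10}$$

The pressure is nonnegative and convex in $\mu$, so $n\le p(\mu+T,\zeta)/T$. The exact densities are thus finite for all $T>0$, $\mu$ and $\zeta$. This includes the line on which the saddle-point gap vanishes and the Gaussian correction of Ref. [1] diverges.

Equation (10) also limits the polarization. In (6), take $\zeta'=E_bP/2$ and choose $\mu'$ so that the right side of (10) equals $nT$. Using $\sqrt{1+P^2}\le1+P^2/2$, we find

$$F(P)\ge-\frac{E_b}2+\frac{E_bP^2}4-TS,\qquad S=3+\ln\frac{\sqrt2E_b+4T}{2E_F}.$$

The BCS trial state gives $F(0)\le(E_F-E_b)/2$ [17]. In equilibrium $F(P)-\zeta P\le F(0)$, so at every coupling and temperature

$$P\le\frac{2\zeta}{E_b}+\Big(\frac{4\zeta^2}{E_b^2}+\frac{2E_F+4TS}{E_b}\Big)^{1/2}.\tag{11}$$

### D. Spin susceptibility

Let $g_\uparrow g_\downarrow=g^2$. In a Trotter step $\delta\tau$, the interaction on each site can be decoupled as

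$$1+\frac{g\,\delta\tau}{b^2}n_{x\uparrow}n_{x\downarrow}=\frac12\sum_{\xi=\pm1}\prod_\sigma\Big(1+\xi\frac{\sqrt{g_\sigma\delta\tau}}b\,n_{x\sigma}\Big).$$

The partition function becomes an average of $Z_\uparrow[\xi]Z_\downarrow[\xi]$, and both factors are real. Its square is at most the product of the averages of $Z_\uparrow^2$ and $Z_\downarrow^2$. As $\delta\tau\to0$, these are the partition functions of balanced gases with parameters $(\mu_\uparrow,g_\uparrow)$ and $(\mu_\downarrow,g_\downarrow)$.

Let $g_\uparrow$ correspond to the binding energy $E_be^s$, so that $1/g_\uparrow=1/g-s/8\pi+o(1)$. Since $1/g\to\infty$, it follows that $1/g_\downarrow=1/g+s/8\pi+o(1)$. The pressure is convex in $g$ and bounded by (10), and $g$ is asymptotically linear in $s$. The pressure is therefore equicontinuous in $s$, and the $o(1)$ terms drop out. With $p_0$ the balanced pressure, we obtain for all real $s$

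$$p(\mu,\zeta;E_b)\le\tfrac12\big[p_0(\mu+\zeta;E_be^s)+p_0(\mu-\zeta;E_be^{-s})\big].\tag{12}$$

The two sides agree at $\zeta=s=0$. Wherever the pressure is twice differentiable, the second-order terms give

$$\chi\zeta^2\le\kappa\zeta^2+2\zeta s\,\frac{\partial\mathcal C}{\partial\mu}+s^2\frac{\partial\mathcal C}{\partial\ln E_b},\qquad\chi=\frac{\partial(n_\uparrow-n_\downarrow)}{\partial\zeta}.$$

Minimizing over $s$ proves (2) whenever its denominator is nonzero. All derivatives are taken in the variables $(T,\mu,\ln E_b)$.

The choice $s=0$ gives only $\chi\le\kappa$, which says little when the pairs are highly compressible. To see the gain, consider a molecular equation of state, in which $p_0$ depends on $\mu$ and $E_b$ only through $\mu+E_b/2$. Then (2) reads $1/\chi\ge1/\kappa+E_b/2n$. This places $\chi$ below the Pauli value $n/E_F$ by at least the factor $2E_F/E_b$.

## III. Pair correlations at long wavelengths

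### A. Superfluid density

In this subsection we work in the continuum. Couple each species to its own static transverse vector potential $\mathbf A_\sigma$. At long wavelengths the response matrix is

$$\Upsilon_{\sigma\sigma'}=2n_\sigma\delta_{\sigma\sigma'}-\Lambda_{\sigma\sigma'},$$

where $\Lambda$ is the current-current susceptibility.

In the BKT phase considered in Ref. [1], the pair field is the only condensate. Its phase $\theta$ enters the free energy as $\frac12\rho_s(\nabla\theta-\mathbf A_\uparrow-\mathbf A_\downarrow)^2$. All four elements of $\Upsilon$ then equal $\rho_s$. We may consequently divide the potential between the species in any proportion $\alpha:(1-\alpha)$.

Every transition contributes a nonnegative matrix to $\Lambda$. We keep only the transitions whose frequency remains nonzero in the long-wavelength limit. Total momentum is conserved, so for these transitions the two currents have opposite matrix elements. In terms of the spin-resolved conductivity, their weight is

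$$\Lambda_d=\frac2\pi\int_{0^+}^\infty\operatorname{Re}\sigma_{\uparrow\uparrow}(\omega)\,d\omega .$$

For every real $\alpha$, it follows that

$$\rho_s\le2\alpha^2n_\uparrow+2(1-\alpha)^2n_\downarrow-(2\alpha-1)^2\Lambda_d.\tag{13}$$

The same estimate with potentials in the ratio $n_\downarrow:(-n_\uparrow)$, together with $\Upsilon\ge0$, gives the drag sum rule $\Lambda_d\le2n_\uparrow n_\downarrow/n$. We define $R=n\Lambda_d/(2n_\uparrow n_\downarrow)$.

With $\gamma=2\alpha-1$, the right side of (13) becomes

$$\frac n2\big[1+2\gamma P+\gamma^2(1-R+RP^2)\big].$$

For $P\ne0$, its minimum is

$$\rho_s\le\frac n2\,\frac{(1-P^2)(1-R)}{1-R+RP^2}.\tag{14}$$

The Nelson-Kosterlitz relation $T_{BKT}=\pi\rho_s/2$ [18] turns this into (3), with $P$ and $R$ evaluated at the transition. The bound decreases with $R$, so any lower estimate of $R$ may be inserted. The value $T_F/8$ corresponds to $\alpha=1/2$. For that choice the drag term vanishes, which explains why optical weight cannot improve the bound in a balanced gas.

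Equation (14) is saturated in two simple cases.

- If the relative current relaxes completely, then $R=1$ and (14) gives $\rho_s=0$, as in a normal fluid.
- In an ideal mixture of condensed dimers and excess atoms, dissociation carries the weight $\Lambda_d=n_\downarrow$. Then $R=1/(1+P)$, and (14) gives $\rho_s\le n(1-P)/2$, which is the stiffness of that mixture.

### B. Decay of the pair correlation function

The factor $1-P^2$ can also be obtained without assuming anything about the ordered phase. At fixed $b$ and $T>0$, we show that for every $\delta>0$

$$|\langle B_x^\dagger B_0\rangle|\le C_\delta|x|^{-\eta_0+\delta},\qquad\eta_0=\frac T{4\pi}\Big(\frac1{n_\uparrow}+\frac1{n_\downarrow}\Big)=\frac{2T}{(1-P^2)T_F}.\tag{15}$$

At phase coexistence, $n_\sigma$ means the right derivative $\partial p/\partial\mu_\sigma$. In this subsection $H$ includes the chemical potentials, and constants may depend on $b$ and on the thermodynamic parameters.

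Put $r=|x|$. Let $v_0(y)=\ln[r/(3\max(|y|,b))]$ for $|y|\le r/3$, and $v_0=0$ elsewhere. Define

$$v(y)=v_0(y)-v_0(y-x),\qquad G=\sum_{y\sigma}q_\sigma v(y)\,n_{y\sigma}.$$

Conjugation by $e^G$ multiplies $B_x^\dagger B_0$ by $(r/3b)^{-2(q_\uparrow+q_\downarrow)}$. It leaves the interaction unchanged. Since $c_y^\dagger c_{y'}+\mathrm{h.c.}\le n_y+n_{y'}$, the Hermitian part of $e^GHe^{-G}$ is at least $H-V$. Here

$$V=\sum_{y\sigma}V_\sigma(y)\,n_{y\sigma},\qquad V_\sigma(y)=b^{-2}\sum_{y'}\big[\cosh\big(q_\sigma[v(y)-v(y')]\big)-1\big],$$

and $y'$ runs over the neighbors of $y$. For any matrix $M$ one has $\operatorname{Tr}|e^M|\le\operatorname{Tr}e^{(M+M^\dagger)/2}$ [19]. Therefore

$$|\langle B_x^\dagger B_0\rangle|\le(r/3b)^{-2(q_\uparrow+q_\downarrow)}\exp\Big(\beta\int_0^1d\lambda\,\langle V\rangle_{H-\lambda V}\Big).\tag{16}$$

Cover the support of $V$ by squares $Q$ of side $\ell$. Consider a square on which $V_\sigma\le\delta_1$, and let $N_{Q\sigma}$ count its particles. By convexity,

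$$\beta\epsilon\,\langle N_{Q\sigma}\rangle_{H-\lambda V}\le\ln Z(H-\lambda V-\epsilon N_{Q\sigma})-\ln Z(H-\lambda V).$$

Removing $V$ inside $Q$ and the hopping across its boundary changes each logarithm by $O(\delta_1\ell^2+\ell)$. The exterior then cancels, leaving $\beta\ell^2[p(\mu_\sigma+\epsilon)-p(\mu_\sigma)]+o(\ell^2)$. Choosing first $\epsilon$ small, then $\ell$ large and $\delta_1$ small, gives $\langle N_{Q\sigma}\rangle\le(n_\sigma+\delta')\ell^2$ for any prescribed $\delta'>0$.

The potential $V_\sigma$ falls off as the inverse square of the distance from $0$ and $x$. The number of squares violating $V_\sigma\le\delta_1$ is thus bounded independently of $r$, and

$$\sum_Q\ell^2\max_QV_\sigma=4\pi q_\sigma^2\ln r+O(1).$$

Equation (16) now gives the decay exponent $\sum_\sigma[2q_\sigma-4\pi\beta(n_\sigma+\delta')q_\sigma^2]$. The choice $q_\sigma=T/4\pi n_\sigma$ proves (15).

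The exponent $\eta_0$ has the same form for every lattice spacing. A BKT phase has an exponent of at most $1/4$, so it requires $T\le(1-P^2)T_F/8$. Because (15) bounds the modulus, it also covers oscillating pair correlations.

## IV. Phase diagrams

### A. Cluster bound on the pressure

Equation (10) assigns the entropy of a free atom to each member of a pair, and is therefore too weak to locate $T_p$. To improve it, put

$$\vartheta=E_b/T,\qquad w=\vartheta\,e^{\beta(\mu+W/2)}.$$

We show that for $\vartheta\ge1$, $\zeta\le E_b$, and $w$ below a numerical constant,

$$p\le CT^2\big[e^{\beta(\mu+\zeta)}+\vartheta^2e^{\beta(2\mu+E_b)}+w^3\big].\tag{17}$$

The three terms account for atoms, dimers, and all larger clusters. The constants here are numerical.

**Localization.** Divide the plane into square cells of side approximately $T^{-1/2}$. Enlarge each cell by one third of its side in every direction. Choose functions $\varphi_c\ge0$, supported in the enlarged cells, such that $\sum_c\varphi_c^2=1$ and

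$$\sum_c[\varphi_c(x)-\varphi_c(x')]^2\le CTb^2$$

for neighboring sites.

Given a configuration $X$, assign a particle at $x$ to cell $c$ with probability $\varphi_c(x)^2$, independently for each particle. Let $\Theta_\nu(X)^2$ be the probability of obtaining the list $\nu$ of spin-resolved cell occupations. Then $\sum_\nu\Theta_\nu^2=1$. Each $\Theta_\nu$ is symmetric in identical particles, so multiplication by it preserves Fermi statistics.

Suppose that $X'$ differs from $X$ by one hop $x\to x'$. Applying the Cauchy-Schwarz inequality to the assignments with given $\nu$ yields

$$\sum_\nu\Theta_\nu(X)\Theta_\nu(X')\ge\sum_c\varphi_c(x)\varphi_c(x')\ge1-CTb^2.$$

In the $N$-particle sector, $\sum_\nu\Theta_\nu H\Theta_\nu-H$ thus has at most $4N$ nonzero elements per row, each bounded by $CT$. Its norm is at most $CTN$.

The map $\psi\mapsto\bigoplus_\nu\Theta_\nu\psi$ is an isometry. The min-max principle therefore gives

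$$\operatorname{Tr}_Ne^{-\beta H}\le e^{CN}\sum_\nu\operatorname{Tr}e^{-\beta H_\nu},$$

where $H_\nu$ is $H$ restricted to configurations with $\Theta_\nu>0$.

**Cluster weights.** Group the occupied cells of $\nu$ into clusters, joining cells that share an edge or a corner. The enlarged regions of different clusters are more than one lattice spacing apart. Allowing all configurations with the given particle numbers in each region can only increase the trace, and it makes the trace factorize.

A cluster with $J=j_\uparrow+j_\downarrow$ particles has area at most $CJ/T$. Restrict (9) to this region. By Jensen's inequality, the one-particle partition function of the restricted $\tilde\varepsilon_\sigma$ is at most the area times $\int_{\mathbf k}e^{-\beta\tilde\varepsilon_\sigma}$. The cluster trace is then bounded by

$$\prod_\sigma\frac1{j_\sigma!}\Big(\frac{CJa_\sigma}Te^{\beta a_\sigma}\Big)^{j_\sigma}.$$

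We use $J^J/(j_\uparrow!\,j_\downarrow!)\le(2e)^J$ and include the fugacities and the factor $e^{CJ}$. Three cases result.

- For $J\ge3$, take $\sinh s=2\zeta/E_b$. Since $a_\sigma\le CE_b$, the weight is at most $(Cw)^J$.
- For $j_\uparrow=j_\downarrow=1$, take $s=0$. The weight is at most $C\vartheta^2e^{\beta(2\mu+E_b)}$.
- The remaining clusters contain one or two atoms of a single species and are noninteracting. Using $\varepsilon_{\mathbf k}$ in place of $\tilde\varepsilon_\sigma$, their weight is at most $Ce^{\beta(\mu+\zeta)}$, because $e^{\beta(\mu+\zeta)}\le w<1$.

**Summation.** At most $C^J$ connected occupation patterns with $J$ particles contain a given cell. If we drop the condition that different clusters be separated, $\ln Z$ is bounded by the sum of all cluster weights. The series in $J$ converges for small $w$. There are about $T$ cells per unit area, and (17) follows.

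### B. Pairing temperature

Let $L=\ln(E_b/E_F)\to\infty$ with $t=TL/E_b>0$ fixed, so that $\vartheta=L/t$. For $t\le1$, define

$$h_*(t)=\min\Big\{\frac{1-t}2,\ \sqrt{\frac t6}\Big\}.$$

The first entry is the minimum when $t\ge t_0=(4-\sqrt7)/3\approx0.451$.

**Lower bound.** For $t\le1$, choose

$$\mu'=-\tfrac12(E_b+TL)-T\ln\vartheta,\qquad\zeta'=h_*E_b.$$

The first two terms in the bracket of (17) are then at most $e^{-L}$. Moreover, $W-E_b\le2h_*^2E_b\le TL/3$, so $w\le e^{-L/3}$. Hence $p\le CT^2e^{-L}\le CnT$, and (6) gives

$$F(P)\ge-\tfrac12(E_b+TL)+h_*E_bP-O(T\ln L).\tag{18}$$

For $t>1$, choose $\mu'=-TL-T\ln\vartheta$ and $\zeta'=0$. All three terms are again at most $e^{-L}$, and $F(P)\ge-TL-O(T\ln L)$.

**Upper bound.** We use trial states with at most one atom or one dimer in each cell. An atom confined to a cell has energy at most $CT$.

For a dimer, multiply the zero-momentum bound state $\psi_b(x-x')>0$ by $f=v(x)v(x')$. Here $v$ vanishes outside the cell, equals one on its central half, and has gradient at most $C\sqrt T$. The eigenvalue equation gives

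$$\langle f\psi_b,(H+E_b)f\psi_b\rangle=b^{-2}\sum_{\text{bonds}}\psi_b\psi_b'\,(f-f')^2,$$

where primes denote values at the other end of a bond in two-particle configuration space. This is at most $CT\|f\psi_b\|^2$, because the dimer size $E_b^{-1/2}$ is much smaller than the cell. The confined dimer thus has energy at most $-E_b+CT$.

Different choices of occupied cells give orthogonal states. Their entropy per occupied cell is at least $\ln(T/n)=L-O(\ln L)$. The variational principle yields

$$F(0)\le-\tfrac12(E_b+TL)+O(T\ln L),\qquad F(1)\le-TL+O(T\ln L).\tag{19}$$

**Result.** Convexity gives $F(P)\le(1-P)F(0)+PF(1)$, and also $F(P)\le F(1)$. For every $t\ge t_0$ the upper and lower bounds therefore match, uniformly in $P\in[0,1]$:

$$\boxed{F(P)=-TL-\tfrac12(1-P)\max(E_b-TL,\,0)+O(T\ln L).}\tag{20}$$

Each unpaired atom costs the free energy $(E_b-TL)/2$. This spin gap closes at $T=E_b/L$.

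Now fix $h=\zeta/E_b>0$ and minimize $F(P)-\zeta P$. Equations (18)–(20) imply

$$P=O(\ln L/L)\quad\text{if }t<1\text{ and }h<h_*(t),$$

$$1-P=O(\ln L/L)\quad\text{if }t\ge t_0\text{ and }h>(1-t)/2.$$

For $h<(1-t_0)/2=(\sqrt7-1)/6$, these regions meet along $t=1-2h$. This proves (1). A free gas would be fully polarized in both regions, since $\beta\zeta\to\infty$.

### C. Superfluid and pseudogap regions

A BKT superfluid is confined to $8T/T_F+P^2\le1$ at every coupling. At strong coupling, the spin gap survives up to $T_p\gg T_F$. At every fixed $0<t<1$ the exponent $\eta_0$ in (15) diverges as $L\to\infty$, while (18) shows that unpaired atoms remain costly. This establishes a region of preformed pairs without superfluidity.

In mean-field theory at strong coupling, the linearized gap equation gives $\mu\simeq-E_b/2$, and the number equation gives $\mu+\zeta\simeq-TL$. Thus $T_c^*\simeq(E_b/2-\zeta)/L$, and

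$$T_p/T_c^*\to2$$

along the whole line (1). Fluctuations raise the pairing temperature, because the translational entropy of the dimers, absent in mean field, stabilizes them.

The temperature defined in Ref. [1] is a property of the Gaussian fluctuation distribution, and it remains finite as $E_b\to\infty$. Equation (20) shows that it cannot mark the breaking of pairs in this limit.

## V. Relation to experiment

Pair condensation has been observed in a spin-imbalanced 2D gas [20]. In terms of the thermal wavelength $\lambda_T$, with $\lambda_T^2=4\pi/T$, the superfluid condition reads

$$\frac1{n_\uparrow\lambda_T^2}+\frac1{n_\downarrow\lambda_T^2}\le\frac14 .$$

It can be tested from local densities and the temperature alone. At $P=1/2$, for example, $T_{BKT}\le3T_F/32$. Spin-dipole relaxation, measured in three dimensions in Ref. [21], probes the conductivity that determines $R$.

The photoemission data [22] analyzed in Ref. [1] were taken at $E_b\sim E_F$, where the asymptotic law (1) does not apply. Equation (2) does apply there. It converts a measured or simulated balanced equation of state into an upper bound on $\chi$.

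Equation (11) is explicit at finite coupling. For $E_b=100E_F$, $T=T_F/2$ and $\zeta=E_F$, it gives $P\le0.43$, whereas the free gas has $P=0.76$. This temperature is four times the largest possible $T_{BKT}$. No fit to data has been attempted.

## VI. Conclusions

We have replaced several Gaussian predictions for the imbalanced 2D Fermi gas by exact statements. The number equations are finite at all temperatures. The strong-coupling pairing temperature is given by (1) and is twice the mean-field value. At all couplings, Eq. (2) gives a susceptibility bound that survives the zero-range limit. Equation (3) improves on $T_F/8$ at every nonzero polarization.

Some questions remain open. The pairing line is proved only to leading order and for $\zeta/E_b<0.274$. Beyond that range, estimate (9) is too weak to exclude clusters with unequal spin populations. The bounds on $T_{BKT}$ use the standard BKT criterion, and without information on $R$ they do not capture the decrease of $T_{BKT}$ at weak coupling. Finally, the pseudogap is characterized here by the spin gap, and the single-particle line shape has not been calculated.
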